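\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Insertion Algorithm}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{histremark}[theorem]{Historical Remark}

\newcommand{\maj}{\operatorname{maj}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dinv}{\operatorname{dinv}}
\newcommand{\Insert}{\operatorname{Insert}}
\newcommand{\MPF}{\mathcal{MPF}}
\newcommand{\mk}[1]{\overset{*}{#1}}

\title{Schedules and Intervals}
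\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Haglund and Sergel (2019) found a ``schedules'' formula for the valley-marked parking functions of the Delta Conjecture. Their proof builds the unmarked cars by the algorithm of Haglund and Loehr (2005), and then adds the marked cars by a second algorithm which searches along the Dyck path. In this article we give a simpler proof. We represent each unmarked car by a unit interval and each marked car by a point, and we insert the cars in order of their lower endpoints. One rule then serves for all cars, and its inverse is the deletion of a letter from a word.
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $S_n$ act on $\mathbb{C}[x_1,\dots,x_n,y_1,\dots,y_n]$ by permuting both sets of variables at once. The quotient by the ideal generated by the invariants of positive degree is the diagonal coinvariant ring $\textnormal{DR}_n$. Haglund and Loehr \cite{HL} conjectured that its bigraded Hilbert series counts parking functions by the statistics $\area$ and $\dinv$. This follows from Haiman's character formula \cite{Haiman} together with the Shuffle Theorem, which was conjectured in \cite{HHLRU} and proved by Carlsson and Mellit \cite{CM}. Haglund and Loehr also showed that the count factors into $q$-integers once the diagonal of every car is fixed. Their ``schedule'' formula underlies the Carlsson--Oblomkov basis of $\textnormal{DR}_n$ \cite{CO}.

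The valley version of the Delta Conjecture of Haglund, Remmel and Wilson \cite{HRW} extends the Shuffle Theorem to parking functions with marked valleys. A proof appears in a recent preprint of Bai, Gu, Lin, Qiu and Zhang \cite{BGLQZ}. Haglund and Sergel \cite{HS} extended the schedule formula to these objects, and used it to propose a basis for Zabrocki's super-diagonal coinvariant ring \cite{Zab}. Their formula has since been applied to the Delta Conjecture at $q=-1$ \cite{CJV}. Iraci and Vanden Wyngaerd \cite{IVW} adapted the formula and its proof to square paths with repeated labels.

The purpose of this article is to give a simpler proof of the formula of Haglund and Sergel.

\begin{maintheorem}[\cite{HS}]
If $\Pi$ is an ordered set partition of a finite set $C$ of positive integers, then
\begin{equation*}
\sum_{P \in \MPF(\Pi)} t^{\area(P)} q^{\dinv(P)} = t^{\maj(\tau(\Pi))} \prod_{c \in C} [w_\Pi(c)]_q .
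\end{equation*}
\end{maintheorem}

The notation is explained in Definitions \ref{def:w} and \ref{def:Pi}. The proof in \cite{HS} inserts all unmarked cars before any marked car. A marked car must then be fitted into a path whose higher diagonals are already occupied. This takes a second algorithm, which scans the path for one of two stopping events and modifies it accordingly. Each algorithm needs its own inverse and its own analysis of $\dinv$.

We avoid the second algorithm by interleaving the two kinds of cars. The right order becomes visible when cars are drawn as intervals on a line. The column condition and the valley condition then become the same inequality, and the two definitions of schedule number become the same count. In this order every car, marked or not, is written directly after one of the cars which its schedule number counts. The proof uses only the definitions.

Section \ref{sec:PF} recalls those definitions. The whole proof is contained in Subsections \ref{subsec:intervals} and \ref{subsec:insert}. In Subsection \ref{subsec:osp} we use the same intervals to recover the companion result of \cite{HS}, that every marked parking function belongs to exactly one set $\MPF(\Pi)$.

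\section{Marked Parking Functions} \label{sec:PF}

The objects and statistics in this section are those of \cite{HRW,HS}. We write them as words.

\subsection{Parking Functions}

A parking function is a Dyck path whose North steps carry distinct positive integers, called cars, which increase up each column. A car $c$ lies in diagonal $d(c) \geq 0$ if there are $d(c)$ full cells between its North step and the line $y=x$. The area of the parking function is $\sum_c d(c)$.

Read the cars from the bottom row to the top row. The resulting word, together with $d$, determines the parking function. It is convenient to begin every word with an extra letter $0$ and to set $d(0)=-1$. Then a word comes from a parking function exactly when each car $b$ and the letter $a$ just before it satisfy
\begin{equation} \label{eq:column}
d(b) < d(a)+1, \qquad \text{or} \qquad d(b)=d(a)+1 \ \text{ and } \ a<b.
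\end{equation}
For $a=0$ this says that the first car lies in diagonal $0$.

\subsection{Marked Valleys}

A car is at a valley if its North step follows an East step which has either no car or a smaller car directly beneath it. For a car $b$ preceded by the letter $a$, this means
\begin{equation} \label{eq:valley}
d(b) < d(a), \qquad \text{or} \qquad d(b)=d(a) \ \text{ and } \ a<b.
\end{equation}
A marked parking function is a parking function in which some of the cars at valleys are marked. The letter $0$ is always unmarked. Since \eqref{eq:valley} implies \eqref{eq:column}, a marked parking function is a word in which each unmarked car satisfies \eqref{eq:column} and each marked car satisfies \eqref{eq:valley}.

\begin{definition} \label{def:dinv}
Write $a \to b$ if
\begin{equation*}
d(a)=d(b) \ \text{ and } \ a<b, \qquad \text{or} \qquad d(a)=d(b)+1 \ \text{ and } \ a>b.
\end{equation*}
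A diagonal inversion is a pair $(a,b)$ such that $a$ is unmarked, $a$ is left of $b$ in the word, and $a \to b$. The statistic $\dinv$ is the number of diagonal inversions minus the number of marked cars.
\end{definition}

The two alternatives give the primary and secondary inversions, and the letter $0$ takes part in neither. For example, let $1,2,4$ lie in diagonal $0$ and let $3,5$ lie in diagonal $1$. Then $0\,2\,5\,3\,\mk{4}\,1$ is a marked parking function of area $2$. Its diagonal inversions are $(2,4)$, $(5,4)$, $(5,1)$ and $(3,1)$, so its $\dinv$ is $3$.

\subsection{Types and Schedule Numbers}

A marked permutation $\tau^*$ is an ordering $\tau$ of a finite set $C$ of positive integers, with some letters marked. Its runs are its maximal increasing segments. For $c \in C$, let $d(c)$ be the number of runs after the one containing $c$. A marked parking function has \emph{type} $\tau^*$ if it has the cars $C$, these diagonals, and the marks of $\tau^*$. Let $\MPF(\tau^*)$ be the set of all of them. A descent of $\tau$ in position $i$ contributes $1$ to $d(c)$ for each of the first $i$ letters, so
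\begin{equation} \label{eq:area}
\area(P) = \maj(\tau) \qquad \text{for all } P \in \MPF(\tau^*).
\end{equation}

\begin{definition} \label{def:w}
Append $0$ to $\tau^*$ as a run of its own. The schedule number $w(c)$ of $c \in C$ counts the following unmarked letters.
\begin{itemize}
\item For $c$ unmarked: the larger ones in its run and the smaller ones in the next run. These are the unmarked $a$ with $c \to a$.
\item For $c$ marked: the smaller ones in its run and the larger ones in the previous run. These are the unmarked $a$ with $a \to c$.
\end{itemize}
\end{definition}

\begin{definition} \label{def:Pi}
Let $\Pi$ be an ordered set partition of $C$. The word $\tau(\Pi)$ is written block by block, from right to left. Let $r$ be the leftmost letter written so far, with $r=0$ at the start. The next block is arranged as its elements above $r$ in increasing order, followed by its elements below $r$ in increasing order. Marking all but the first letter of each block gives $\tau^*(\Pi)$. We set $\MPF(\Pi)=\MPF(\tau^*(\Pi))$ and write $w_\Pi$ for the schedule numbers of $\tau^*(\Pi)$.
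\end{definition}

For example, $\Pi = 3|5|1|24$ gives $\tau^*(\Pi) = 3\,5\,1\,2\,\mk{4}$, which is the type of the example above. Its schedule numbers, from left to right, are $3,2,2,1,3$.

\section{Schedules} \label{sec:sched}

Throughout this section $\tau^*$ is any marked permutation of $C$. It fixes the diagonal of each car and the set of marked cars. As usual $[m]_q = 1+q+\dots+q^{m-1}$, and $[0]_q=0$.

\subsection{Cars as Intervals} \label{subsec:intervals}

Choose $N > \max C$. To each $c \in C \cup \{0\}$ we assign the interval $[\ell(c),h(c)]$, where
\begin{equation*}
h(c) = d(c)+1-\frac{c}{N}, \qquad
\ell(c) = \begin{cases} h(c)-1 & \text{if $c$ is unmarked,} \\ h(c) & \text{if $c$ is marked.} \end{cases}
\end{equation*}
Endpoints belonging to different letters are distinct, even modulo $1$. The letter $0$ has interval $[-1,0]$, and $\ell(c)>-1$ for every car $c$.

We say that $a$ \emph{covers} a real number $x$ if $\ell(a)<x<h(a)$. Thus a marked car covers nothing. The letters which cover $\ell(c)$ are called the \emph{sites} of $c$.

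\begin{lemma} \label{lemma:dictionary}
Consider a word made of $0$ followed by distinct cars from $C$.
\begin{enumerate}[(a)]
\item The word is a marked parking function if and only if $\ell(b)<h(a)$ whenever $b$ directly follows $a$.
\item If $a$ is left of $b$, then $(a,b)$ is a diagonal inversion if and only if $a$ covers $h(b)$.
\end{enumerate}
Moreover, each $c \in C$ has exactly $w(c)$ sites.
\end{lemma}

\begin{proof}
Let $a \neq b$. We have $h(b)-h(a) = d(b)-d(a)+(a-b)/N$ and $0<|a-b|<N$. So for any integer $j$,
\begin{equation*}
h(b)<h(a)+j \quad \iff \quad d(b)<d(a)+j, \ \text{ or } \ d(b)=d(a)+j \text{ and } a<b.
\end{equation*}
The cases $j=1$ and $j=0$ are \eqref{eq:column} and \eqref{eq:valley}, which proves (a). The cases $j=0$ and $j=-1$ together give
\begin{equation} \label{eq:arrow}
a \to b \quad \iff \quad 0<h(a)-h(b)<1,
\end{equation}
which proves (b). By \eqref{eq:arrow}, an unmarked $a$ covers $h(c)-1$ exactly when $c \to a$, and covers $h(c)$ exactly when $a \to c$. Hence the sites of $c$ are the letters counted in Definition \ref{def:w}.
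\end{proof}

\begin{histremark}
Merging the diagonal and the label of a car into one number is familiar from the affine permutation model of parking functions \cite{GMV}. Words in unit intervals, with a condition on consecutive letters and with inversions counted between overlapping intervals, are central to the work of Shareshian and Wachs \cite{SW}; see \cite{DRS} for general interval orders. What we add is the treatment of marked cars as points, and the insertion order which results.
\end{histremark}

\subsection{Schedules for Marked Parking Functions} \label{subsec:insert}

List the cars as $c_1,\dots,c_n$ so that $\ell(c_1)<\dots<\ell(c_n)$. Let $W_m$ be the set of marked parking functions on the cars $c_1,\dots,c_m$, with the diagonals and marks given by $\tau^*$. Thus $W_0$ consists of the word $0$, and $W_n = \MPF(\tau^*)$. Every site $a$ of $c_m$ has $\ell(a)<\ell(c_m)$, so all $w(c_m)$ sites occur in every word of $W_{m-1}$.

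\begin{algorithm} \label{alg:insert}
Given $P \in W_{m-1}$, write $c_m$ directly after one of its sites. Let $\Insert(P,c_m)$ be the set of the $w(c_m)$ words obtained in this way.
\end{algorithm}

For example, take $\tau^*=3\,5\,1\,2\,\mk{4}$ and $N=10$. The cars are inserted in the following order.
\begin{center}
\begin{tabular}{c|ccccc}
car & $2$ & $1$ & $5$ & $\mk{4}$ & $3$ \\
\hline
interval & $[-0.2,\,0.8]$ & $[-0.1,\,0.9]$ & $[0.5,\,1.5]$ & $\{0.6\}$ & $[0.7,\,1.7]$ \\
sites & $0$ & $0,2$ & $1,2$ & $1,2,5$ & $1,2,5$
\end{tabular}
\end{center}
The word $0\,2\,5\,1$ has $\dinv$ equal to $1$. Inserting $\mk{4}$ gives $0\,2\,\mk{4}\,5\,1$, $0\,2\,5\,\mk{4}\,1$ and $0\,2\,5\,1\,\mk{4}$, with $\dinv$ equal to $1,2,3$. Inserting $3$ into the second of these gives $0\,2\,3\,5\,\mk{4}\,1$, $0\,2\,5\,3\,\mk{4}\,1$ and $0\,2\,5\,\mk{4}\,1\,3$, with $\dinv$ equal to $4,3,2$.

\begin{proposition} \label{prop:inverse}
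For $1 \leq m \leq n$, the set $W_m$ is the disjoint union of the sets $\Insert(P,c_m)$ over $P \in W_{m-1}$.
\end{proposition}

\begin{proof}
Put $c=c_m$, and let $a,b$ be letters among $0,c_1,\dots,c_{m-1}$. We apply Lemma \ref{lemma:dictionary}(a) three times. Since $\ell(a)<\ell(c)$, the car $c$ may follow $a$ exactly when $a$ is a site of $c$. Since $\ell(b)<\ell(c)\leq h(c)$, any $b$ may follow $c$. If $a$ is a site of $c$, then $\ell(b)<\ell(c)<h(a)$, so any $b$ may follow $a$.

The first two facts show that $\Insert(P,c) \subseteq W_m$. The first and third show that in any word of $W_m$ the car $c$ follows a site, and that deleting $c$ leaves a word of $W_{m-1}$.
\end{proof}

\begin{lemma} \label{lemma:q}
For $P \in W_{m-1}$,
\begin{equation*}
\sum_{P' \in \Insert(P,c_m)} q^{\dinv(P')} = q^{\dinv(P)} \, [w(c_m)]_q .
\end{equation*}
\end{lemma}

\begin{proof}
Put $c=c_m$, and insert $c$ after the $i$-th of its sites from the left, where $1 \leq i \leq w(c)$. The inversions not involving $c$ are those of $P$. We find the others from Lemma \ref{lemma:dictionary}(b).

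If $c$ is marked, then it covers nothing, and the letters covering $h(c)=\ell(c)$ are its sites. So $c$ forms an inversion with each site to its left, and with no other letter. Allowing for the new mark, $\dinv$ increases by $i-1$.

If $c$ is unmarked, then $h(c)=\ell(c)+1>\ell(a)+1\geq h(a)$ for every letter $a$ of $P$. Hence no $a$ covers $h(c)$, and $c$ covers $h(a)$ exactly when $\ell(c)<h(a)$, that is, when $a$ is a site. So $c$ forms an inversion with each site to its right, and with no other letter. Thus $\dinv$ increases by $w(c)-i$.

In both cases the increase takes each of the values $0,1,\dots,w(c)-1$ once.
\end{proof}

By Proposition \ref{prop:inverse} and Lemma \ref{lemma:q}, passing from $W_{m-1}$ to $W_m$ multiplies the sum of $q^{\dinv}$ by $[w(c_m)]_q$. This sum is $1$ for $W_0$. Together with \eqref{eq:area}, we obtain for every marked permutation $\tau^*$
\begin{equation} \label{eq:general}
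\sum_{P \in \MPF(\tau^*)} t^{\area(P)} q^{\dinv(P)} = t^{\maj(\tau)} \prod_{c \in C} [w(c)]_q .
\end{equation}
The case $\tau^*=\tau^*(\Pi)$ is the schedule formula.

\begin{theorem}[\cite{HS}] \label{thm:main}
If $\Pi$ is an ordered set partition of a finite set $C$ of positive integers, then
\begin{equation}
\sum_{P \in \MPF(\Pi)} t^{\area(P)} q^{\dinv(P)} = t^{\maj(\tau(\Pi))} \prod_{c \in C} [w_\Pi(c)]_q .
\end{equation}
\end{theorem}

\begin{remark}
When no car is marked, Insertion Algorithm \ref{alg:insert} is that of Haglund and Loehr \cite{HL}. In general, it inserts the marked cars of diagonal $k$ together with the unmarked cars of diagonal $k+1$, in decreasing order of label. An unmarked car of diagonal $k+1$ which is smaller than a marked car $c$ of diagonal $k$ therefore arrives after $c$, as does every car in a still higher diagonal. These are cars which the second algorithm of \cite{HS} has to scan past.
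\end{remark}

\subsection{Non-empty types and ordered set partitions} \label{subsec:osp}

The proof of Theorem \ref{thm:main} made no use of the special form of $\tau^*(\Pi)$. Ordered set partitions enter only when we ask which types occur. The answer is due to Haglund and Sergel, and it can be read from \eqref{eq:general}.

\begin{theorem}[\cite{HS}] \label{thm:osp}
The set $\MPF(\tau^*)$ is non-empty if and only if $\tau^*=\tau^*(\Pi)$ for some ordered set partition $\Pi$. This $\Pi$ is unique.
\end{theorem}

\begin{proof}
By \eqref{eq:general}, $\MPF(\tau^*)$ is non-empty exactly when every car has a site. If $a$ is left of $b$ in the word $\tau\,0$, and the segment from $a$ to $b$ has $j$ descents, then
\begin{equation} \label{eq:descents}
h(a)-h(b) = j + (b-a)/N .
\end{equation}
In particular $h$ decreases along $\tau\,0$. If the first letter of $\tau^*$ is marked, then it has no site, and $\tau^*$ is not of the form $\tau^*(\Pi)$. So assume it is unmarked. Cutting $\tau^*$ before each unmarked letter gives the only possible $\Pi$.

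Let $b_1 \cdots b_s$ be one of the pieces, and let $r$ be the next letter of $\tau\,0$. Among the unmarked letters after $b_1$, the letter $r$ has the largest value of $h$. So by \eqref{eq:arrow}, $b_1$ has a site if and only if $h(b_1)-h(r)<1$. When this holds, $b_1$ is a site of each of the marked cars $b_2,\dots,b_s$.

By \eqref{eq:descents}, the inequality $h(b_1)-h(r)<1$ says that $b_1\cdots b_s\, r$ has no descent, or has exactly one descent and $b_1>r$. Equivalently, the piece lists its elements above $r$ in increasing order and then its elements below $r$ in increasing order. This holds for every piece exactly when $\tau^*=\tau^*(\Pi)$.
\end{proof}

Every marked parking function has a unique type. Indeed, list its diagonals from highest to lowest, each in increasing order. For $k \geq 0$, the first car to occur in diagonal $k+1$ sits on a smaller car of diagonal $k$, by \eqref{eq:column}. So the runs of this list are precisely the diagonals. Theorems \ref{thm:main} and \ref{thm:osp} now give the full enumeration.

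\begin{corollary}[\cite{HS}]
Let $\MPF_{n,k}$ be the set of marked parking functions on the cars $1,\dots,n$ with $k$ marks. Then
\begin{equation}
\sum_{P \in \MPF_{n,k}} t^{\area(P)} q^{\dinv(P)} = \sum_{\Pi} t^{\maj(\tau(\Pi))} \prod_{c=1}^{n} [w_\Pi(c)]_q ,
\end{equation}
where $\Pi$ ranges over the ordered set partitions of $\{1,\dots,n\}$ with $n-k$ blocks.
\end{corollary}

\end{document}
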